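\documentclass[12pt,notitlepage]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\mz}{\mathbb Z}
\newcommand{\mq}{\mathbb Q}
\newcommand{\mr}{\mathbb R}
\newcommand{\mc}{\mathbb C}
\newcommand{\mh}{\mathbb H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\sumK}{\sum_{\substack{K\le k\le 2K\\ k\text{ odd}}}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{mytheo}{Theorem}[section]
\newtheorem{myprop}[mytheo]{Proposition}
\newtheorem{mycoro}[mytheo]{Corollary}
\newtheorem{mylemma}[mytheo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Liu and Young that the normalized mass of a Saito-Kurokawa lift on $\mh\times\mh$ has mean value $2$. The mean is computed as a trace on Jacobi forms, so that no central $L$-values, Kloosterman sums or Bessel functions appear.
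\end{abstract}
\title[The mean restricted norm of Saito-Kurokawa lifts]{The mean restricted norm of Saito-Kurokawa lifts via Jacobi forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\subsection{The restricted norm}
Let $k$ be odd, and let $F$ be a Siegel cusp form of weight $k+1$ for $Sp_4(\mz)$, in the variable $Z=\left(\begin{smallmatrix}\tau&z\\ z&\tau'\end{smallmatrix}\right)$. Setting $z=0$ gives a cusp form for $\Gamma=SL_2(\mz)$ in each of $\tau$ and $\tau'$. Its size is measured by
\begin{equation}
N(F)=\frac{v_1^{-2}\langle F|_{z=0},F|_{z=0}\rangle}{v_2^{-1}\langle F,F\rangle},
\qquad v_1=\frac{\pi}{3},\quad v_2=\frac{\pi^3}{270}.
\end{equation}
The Petersson products are taken with the measures $d\mu=y^{-2}dx\,dy$ for $\tau=x+iy$ and $(\det Y)^{-3}dX\,dY$ for $Z=X+iY$, and $v_1,v_2$ are the volumes of the two quotients.

Write $B_\ell$ for the basis of Hecke eigenforms of $S_\ell=S_\ell(\Gamma)$ with first coefficient $1$. Each $f\in B_{2k}$ has a Saito-Kurokawa lift $F_f$ of weight $k+1$. Liu and Young \cite{LY} conjectured that $N(F_f)\to2$ as $k\to\infty$, and proved this on average over $f$ and $k$. Our purpose is to give a simpler proof of their theorem, in the following form.

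\begin{mytheo}\label{thm:main}
As $K\to\infty$,
\begin{equation}\label{eq:main}
\sumK\Big|\sum_{f\in B_{2k}}\big(N(F_f)-2\big)\Big|=o(K^2).
\end{equation}
In particular, if $w$ is supported on $[K,2K]$ and bounded independently of $K$, then
\[
\sum_{k\text{ odd}}w(k)\sum_{f\in B_{2k}}N(F_f)=\sum_{k\text{ odd}}w(k)\sum_{f\in B_{2k}}2+o(K^2).
\]
\end{mytheo}

For smooth $w$ this is \cite[Theorem 1.7]{LY}. The proof there starts from Ichino's formula \cite{Ic}, which expresses $N(F_f)$ through central values of $GL_3\times GL_2$ $L$-functions. It continues with an approximate functional equation, two Petersson formulas, a stationary phase analysis of sums of products of Bessel functions, Poisson summation with Kloosterman sums, and a zero-density estimate. Blomer, Khan and Young \cite{BKY} removed the average over $k$ and obtained a power saving. They have the same starting point, and use $GL_3$ Voronoi summation. Anamby and Das \cite{AD1} later amplified that argument.

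Our proof of Theorem \ref{thm:main} uses none of these tools, and estimates no oscillatory sum or integral. It rests on the leading term of a Bergman kernel and on a positivity property of the Eichler-Selberg trace formula. We do not pursue a rate of convergence.

If one admits the zero-density input of the earlier proofs, the same argument works for a single weight. This recovers the result of \cite{BKY}, without the power saving.

\begin{mytheo}\label{thm:single}
As $k\to\infty$ through odd integers, $\sum_{f\in B_{2k}}N(F_f)\sim2\dim S_{2k}$.
\end{mytheo}

The few changes needed for this are given in Section \ref{sec:single}, on which nothing else depends.

\subsection{Saito-Kurokawa lifts and Jacobi forms}
We recall what we need from \cite{EZ}. Put $\kappa=k+\frac12$ and $e(x)=e^{2\pi ix}$, and let $\cF$ be the standard fundamental domain for $\Gamma$. A Jacobi cusp form of weight $k+1$ and index $1$ can be written as $\phi=h_0\theta_0+h_1\theta_1$, where
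\[
\theta_j(\tau,z)=\sum_{r\equiv j\,(2)}e\Big(\frac{r^2\tau}{4}+rz\Big),
\qquad
h_j(\tau)=\sum_{\substack{m\ge1\\ m\equiv-j\,(4)}}c(m)e\Big(\frac{m\tau}{4}\Big).
\]
By \cite[Theorem 5.1]{EZ}, the map $\phi\mapsto h=(h_0,h_1)^t$ is an isomorphism onto the space $\cV_k$ of holomorphic $h:\mh\to\mc^2$ such that $y^{\kappa/2}|h|$ is bounded and
\[
h(\gamma\tau)=J(\gamma,\tau)h(\tau),\qquad
\gamma=\left(\begin{smallmatrix}*&*\\ c&d\end{smallmatrix}\right)\in\Gamma/\{\pm1\}.
\]
Here $J$ is a certain automorphy factor, equal to $(c\tau+d)^\kappa$ times a unitary matrix. We give $\cV_k$ the norm $\|h\|^2=\int_\cF|h|^2y^\kappa d\mu$.

To $f\in B_{2k}$ corresponds a Jacobi form $\phi_f$ with the same Hecke eigenvalues (\cite[Theorem 5.4]{EZ} and \cite{Ko}). We scale it so that its vector $h_f$ has norm $1$. The $h_f$ then form an orthonormal basis of $\cV_k$, which has dimension $k/6+O(1)$. The lift is \cite[\S6]{EZ}
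\begin{equation}\label{eq:lift}
F_f(Z)=\sum_{m\ge1}\bigg(m^{k}\sum_{ad=m}\ \sum_{b\bmod d}d^{-k-1}\phi_f\Big(\frac{a\tau+b}{d},az\Big)\bigg)e(m\tau').
\end{equation}
Hecke eigenvalues $\lambda_f(n)$ are scaled so that Deligne's bound reads $|\lambda_f(n)|\le d(n)$, and $L$-functions have center $\frac12$.

The form $h^+(\tau)=h_0(4\tau)+h_1(4\tau)$ attached to $\phi_f$ lies in Kohnen's plus space. Put $\langle h^+,h^+\rangle=\frac16\int_{\Gamma_0(4)\backslash\mh}|h^+|^2y^\kappa d\mu$. This equals $4^{-\kappa}\|h_f\|^2$: if $\rho$ is the residue of $\sum|c(m)|^2m^{-s}$ at $s=\kappa$, the Rankin-Selberg method gives $\langle h^+,h^+\rangle=v_1\Gamma(\kappa)(4\pi)^{-\kappa}\rho$ and $\|h_f\|^2=v_1\Gamma(\kappa)\pi^{-\kappa}\rho$. The norm formula of Kohnen and Skoruppa \cite{KS} (see \cite{Br} and \cite[\S1.1]{PPSS} for the constant) therefore reads
\begin{equation}\label{eq:KS}
\langle F_f,F_f\rangle=\frac{k!\,L(\frac32,f)}{24\,\pi^{k+1}}\langle h^+,h^+\rangle
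=\frac{k!\,L(\frac32,f)}{12\,(4\pi)^{k+1}}.
\end{equation}

\subsection{A formula for the norm}
Write $\phi^\circ(\tau)=\phi(\tau,0)$. Then $\phi_f^\circ\in S_{k+1}$, and we define
\[
P(f,g)=\frac{|\langle\phi_f^\circ,g\rangle|^2}{\langle g,g\rangle},\qquad P(g)=\sum_fP(f,g).
\]
Here and below, $f$ runs over $B_{2k}$ and $g$ over $B_{k+1}$.

\begin{myprop}\label{prop:norm}
We have
\[
N(F_f)=\frac45\sum_gP(f,g)\,\frac{L(1,\sym^2g)}{L(\frac32,f)}.
\]
\end{myprop}

\begin{proof}
Write $\phi_f^\circ=\sum_gc_g\,g$, so that $P(f,g)=|c_g|^2\langle g,g\rangle$. At $z=0$ the coefficient of $e(m\tau')$ in \eqref{eq:lift} is the $m$-th Hecke operator applied to $\phi_f^\circ$. Hence $F_f|_{z=0}=\sum_gc_g\,g(\tau)g(\tau')$, whose squared norm is $\sum_gP(f,g)\langle g,g\rangle$. Now insert \eqref{eq:KS} and Rankin's formula $\langle g,g\rangle=\frac2\pi k!\,(4\pi)^{-k-1}L(1,\sym^2g)$ \cite[p.~251]{Iw}. The resulting constant is $v_2v_1^{-2}\cdot24/\pi=4/5$.
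\end{proof}

\subsection{Sketch of proof of Theorem \ref{thm:main}}
Suppose first that the two $L$-values in Proposition \ref{prop:norm} are absent. The sum $\sum_{f,g}P(f,g)=\sum_f\|\phi_f^\circ\|^2$ is the integral of the Bergman kernel of $\cV_k$ against a theta function that does not depend on $k$. On the diagonal the kernel is asymptotic to $k/4\pi$ times the identity, and the theta function has integral $2\pi/3$. So the sum is asymptotic to $k/6$.

Off the diagonal the kernel is $o(k)$. This lets us insert fixed Hecke operators, and so evaluate each term of the Dirichlet series for the two $L$-values (Theorem \ref{thm:twist}). These terms add up to $\zeta(2)^2/\zeta(4)=\frac52$, and $\frac45\cdot\frac52=2$.

It remains to bound the tail of the series for $L(1,\sym^2g)$ in mean (Theorem \ref{thm:weight}). Only here do we sum over $k$. The series has positive coefficients, so a one-sided bound for traces of Hecke operators is enough. With a suitable weight in $k$, all the class number terms in the trace formula become negative and can be dropped.

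\section{Acknowledgements}
Several ideas are borrowed. The diagonal shape of $F_f|_{z=0}$ is \cite[Lemma 1.1]{Ic}. Liu and Young use $\phi_f^\circ$ for their nonvanishing results, and we follow them in expanding the two $L$-values into Dirichlet series. By Ichino's formula, Theorem \ref{thm:twist} is a twisted moment of the kind treated in \cite{LY,BKY,AD1}.

The idea of reaching such moments through half-integral weight periods and the norm of a cusp form times a theta function occurs in work of Nelson \cite{N1}, and the Poisson summation in Lemma \ref{lem:theta} is as in \cite[\S3]{N2}. Bergman kernels were used for traces on Jacobi forms by Skoruppa and Zagier \cite{SZ}, for equidistribution in large weight by Luo \cite{Luo}, and for sup-norms of Saito-Kurokawa lifts and their pullbacks by Anamby and Das \cite{AD2}. Our use of the kernel follows the pattern of Szeg\H{o}'s limit theorem for Toeplitz operators.

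\section{Useful formulas}
\subsection{Hecke operators}
For $M=\left(\begin{smallmatrix}*&*\\ c&d\end{smallmatrix}\right)\in SL_2(\mr)$ and a row vector $X=(\xi,\eta)\in\mr^2$, put
\begin{align*}
(\phi|M)(\tau,z)&=(c\tau+d)^{-k-1}e\Big(\frac{-cz^2}{c\tau+d}\Big)\phi\Big(M\tau,\frac{z}{c\tau+d}\Big),\\
(\phi|[X])(\tau,z)&=e(\xi^2\tau+2\xi z+\xi\eta)\,\phi(\tau,z+\xi\tau+\eta).
\end{align*}
Jacobi forms are invariant under $\Gamma$ and $\mz^2$, and $(\phi|M)^\circ=\phi^\circ|M$ for the usual action in weight $k+1$. By \cite[Theorem 1.4]{EZ},
\begin{equation}\label{eq:law}
\phi|[X]|M=\phi|M|[XM],\qquad \phi|[X]|[X']=e(\det(X,X'))\,\phi|[X+X'].
\end{equation}

Let $\cM_a$ be the set of matrices in $SL_2(\mq)$ whose entries have least common denominator $a$. This is the double coset $\Gamma\,\mathrm{diag}(a,a^{-1})\,\Gamma$, and it is closed under inversion. For squarefree $a$ we have $|\Gamma\backslash\cM_a|=a\sigma(a)$, where $\sigma$ is the sum of divisors. For such $a$ the Hecke operator $T_a$ of \cite[\S4]{EZ} is $a^{k-3}$ times the double sum below, and its eigenvalue on $\phi_f$ is $a^{k-1/2}\lambda_f(a)$. Thus
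\begin{equation}\label{eq:heckef}
\lambda_f(a)\phi_f=a^{-5/2}\sum_{M\in\Gamma\backslash\cM_a}\ \sum_{X\in\mz^2/a\mz^2}\phi_f|M|[X].
\end{equation}
In the same notation, for every $n\ge1$,
\begin{equation}\label{eq:heckeg}
\lambda_g(n^2)g=\frac1n\sum_{r\mid n}\ \sum_{M'\in\Gamma\backslash\cM_r}g|M'.
\end{equation}

\subsection{The theta function}
Let $\vartheta=(\theta_0^\circ,\theta_1^\circ)^t$, so that $\phi_f^\circ=\vartheta^th_f$, and put $\Theta=y^{1/2}|\vartheta|^2$. On $\cF$ we have $\Theta\ll y^{1/2}$.

\begin{mylemma}\label{lem:theta}
We have $\int_\cF\Theta\,d\mu=2\pi/3$.
\end{mylemma}

\begin{proof}
Write a pair of integers of equal parity as $m+n$, $m-n$. Poisson summation in $n$ gives
\[
\Theta(\tau)=y^{1/2}\sum_{m,n\in\mz}e(mnx)e^{-\pi(m^2+n^2)y}=\sum_{m,n\in\mz}e^{-\pi|m\tau+n|^2/y}.
\]
In the last sum, $(0,0)$ contributes $\pi/3$ to the integral. The pairs with greatest common divisor $j\ge1$ unfold to $2\int_0^\infty e^{-\pi j^2/y}y^{-2}dy=2/(\pi j^2)$, and these add up to $\pi/3$.
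\end{proof}

\subsection{The Bergman kernel}
For $k\ge3$ consider the $2\times2$ matrix
\[
\cK_k(\tau',\tau)=(yy')^{\kappa/2}\sum_fh_f(\tau')\,\overline{h_f(\tau)}^{\,t},\qquad y'=\im\tau'.
\]

\begin{mylemma}\label{lem:kernel}
For $\tau$ in a compact set, $k^{-1}\cK_k(\tau',\tau)$ is bounded uniformly in $k$ and $\tau'$. For fixed $\tau,\tau'$ and $k\to\infty$, it tends to $0$ if $\tau'\notin\Gamma\tau$, and to $I/4\pi$ if $\tau'=\tau$ is not an elliptic point.
\end{mylemma}

\begin{proof}
We use the classical formula
\begin{equation}\label{eq:kernel}
\cK_k(\tau',\tau)=\frac{\kappa-1}{4\pi}\sum_{\gamma\in\Gamma/\{\pm1\}}(yy')^{\kappa/2}\Big(\frac{\gamma\tau'-\bar\tau}{2i}\Big)^{-\kappa}J(\gamma,\tau')^{-1}.
\end{equation}
The term $\gamma$ has operator norm $\cosh(\frac12\dist(\gamma\tau',\tau))^{-\kappa}$, which is at most its value at $\kappa=3$. For $\tau$ in a compact set there are $O(e^R)$ elements $\gamma$ with $\dist(\gamma\tau',\tau)\le R$, uniformly in $\tau'$. So the series is bounded, and the two limits follow by dominated convergence.

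For completeness we recall why \eqref{eq:kernel} holds. By the bound just given, the columns of the right side, divided by $(yy')^{\kappa/2}$, lie in $\cV_k$ as functions of $\tau'$. The inner products of $h\in\cV_k$ with these columns unfold to the entries of
\[
\frac{\kappa-1}{4\pi}\int_\mh\Big(\frac{\tau-\bar\tau'}{2i}\Big)^{-\kappa}h(\tau')\,y'^{\kappa}d\mu(\tau').
\]
This equals $h(\tau)$, by the mean value property in the disc model centered at $\tau$. The reproducing property determines the kernel.
\end{proof}

The next lemma controls the cusp.

\begin{mylemma}\label{lem:cusp}
Let $\mathcal B$ be an orthonormal basis of $\cV_k$ or of $S_{k+1}$, and let $\nu$ be the weight, $\kappa$ or $k+1$ respectively. Then
\[
\sum_{h\in\mathcal B}\int_\cF y^{3/4}\,|h|^2y^\nu d\mu\ll k.
\]
\end{mylemma}

\begin{proof}
Let $c_h(m)$ be the coefficient of $e(m\tau/4)$ in $h$, and put $I_m(Y)=\int_Y^\infty e^{-\pi my}y^{\nu-2}dy$. For $Y\ge1$, the part of $\cF$ with $y>Y$ contributes $\sum_{m\ge1}|c_h(m)|^2I_m(Y)$ to $\|h\|^2$. In particular the functional $h\mapsto c_h(m)$ has squared norm at most $1/I_m(1)$, that is,
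\[
\sum_{h\in\mathcal B}|c_h(m)|^2\le1/I_m(1).
\]
For $Y\ge2$, the substitution $y\mapsto2y$ gives $I_m(Y)\le2^{\nu-1}e^{-\pi mY/2}I_m(1)$. The total mass of $\mathcal B$ above height $Y$ is therefore at most
\[
\sum_{m\ge1}\min(1,e^{\nu-mY})\le\int_0^\infty\min(1,e^{\nu-tY})\,dt=\frac{\nu+1}{Y}.
\]
Now sum over $Y=2,4,8,\dots$, and use $|\mathcal B|\ll k$ for the region $y\le2$.
\end{proof}

\begin{mycoro}\label{cor:bounds}
We have
\begin{equation}\label{eq:bounds}
\sum_f\int_\cF y^{1/4}\,|\phi_f^\circ|^2y^{k+1}d\mu\ll k,
\qquad\sum_gP(g)\ll k,
\qquad\sum_gP(g)^{3/2}\ll k.
\end{equation}
\end{mycoro}

\begin{proof}
The first bound follows from Lemma \ref{lem:cusp} and $|\phi_f^\circ|^2y^{k+1}\le\Theta\,|h_f|^2y^\kappa$. It implies the second, as $\sum_gP(g)=\sum_f\|\phi_f^\circ\|^2$. For the third, note that $\langle\phi_f^\circ,g\rangle$ is the inner product of $h_f$ with $y^{1/2}g\bar\vartheta$ in $L^2(\cF,y^\kappa d\mu)^2$. By Bessel's inequality and then Jensen's inequality,
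\[
P(g)^{3/2}\le\bigg(\int_\cF\Theta\,\frac{|g|^2y^{k+1}}{\langle g,g\rangle}d\mu\bigg)^{3/2}
\ll\int_\cF y^{3/4}\,\frac{|g|^2y^{k+1}}{\langle g,g\rangle}d\mu,
\]
and Lemma \ref{lem:cusp} applies again.
\end{proof}

\subsection{Eichler-Selberg trace formula}
Let $H$ be the Hurwitz class number, and define the Chebyshev polynomials by $U_{k-1}(\cos\alpha)=\sin k\alpha/\sin\alpha$. For all odd $k\ge1$ and all $m\ge1$, the trace formula \cite[Theorem 2.2]{SV} states that
\begin{multline}\label{eq:ES}
\sum_{g\in B_{k+1}}\lambda_g(m^2)=\frac{k}{12m}+\delta_{k=1}\frac{\sigma(m^2)}{m}\\
-\frac1{2m}\sum_{|t|<2m}H(4m^2-t^2)\,U_{k-1}\Big(\frac{t}{2m}\Big)
-\frac12\sum_{dd'=m^2}\Big(\frac{\min(d,d')}{m}\Big)^{k},
\end{multline}
where $d,d'$ are positive and $\delta$ denotes an indicator function.

\section{Summation formulas}
We now state the two results from which Theorem \ref{thm:main} follows. They are proved in Sections \ref{sec:twist} and \ref{sec:weight}.

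\subsection{The sum over forms of one weight}
The first result supplies the main term.

\begin{mytheo}\label{thm:twist}
Fix $a,n\ge1$ with $a$ squarefree. As $k\to\infty$ through odd integers,
\[
\frac6k\sum_{f,g}P(f,g)\lambda_f(a)\lambda_g(n^2)\longrightarrow\delta_{a\mid n}\,\frac{\sigma(a)}{n\sqrt a}.
\]
\end{mytheo}

\subsection{The sum over the weight}
The second result bounds the tail.

\begin{mytheo}\label{thm:weight}
Let $1\le D\le K^{4/3}$, and let $S(g)=\sum_{D\le n<2D}x_n\lambda_g(n^2)$, where the numbers $0\le x_n\le2/n$ do not depend on $k$ or $g$. Then, with an absolute implied constant,
\[
\sumK\ \sum_{g\in B_{k+1}}|S(g)|^3\ll K^2D^{-1/5}.
\]
\end{mytheo}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Let $K\le k\le2K$. The function $L(s,\sym^2g)=\zeta(2s)\sum_n\lambda_g(n^2)n^{-s}$ is entire \cite{Sh}, and on the line $\mathrm{Re}(s)=\frac12$ it satisfies the convexity bound $O(k^{1/2+\varepsilon}|s|)$ \cite[Chapter 5]{IK}. Put $Q=K^{5/4}$ and
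\[
V(t)=\sum_{q\ge1}\frac{e^{-q^2t}}{q^2},\qquad
S_D(g)=\sum_{D\le n<2D}\frac{\lambda_g(n^2)}{n}V\Big(\frac nQ\Big),
\]
where $D$ runs over $1,2,4,\dots$. Note that $0\le V\le V(0)=\zeta(2)<2$ on $[0,\infty)$. The sum of all the $S_D(g)$ is $\frac1{2\pi i}\int_{(1)}L(1+s,\sym^2g)\Gamma(s)Q^sds$. Moving the contour to $\mathrm{Re}(s)=-\frac12$, and dropping the exponentially small terms with $D>K^{4/3}$, we get
\begin{equation}\label{eq:approx}
L(1,\sym^2g)=\sum_{D\le K^{4/3}}S_D(g)+O(K^{-1/9}).
\end{equation}
The Euler product gives
\begin{equation}\label{eq:inverse}
\frac1{L(\frac32,f)}=\sum_{a,b\ge1}\frac{\mu(a)\mu^2(ab)\lambda_f(a)}{a^{3/2}b^3},
\end{equation}
and this series is dominated by the convergent series $\sum d(a)a^{-3/2}b^{-3}$. By Proposition \ref{prop:norm}, \eqref{eq:approx} and \eqref{eq:bounds},
\begin{equation}\label{eq:split}
\frac6k\sum_fN(F_f)=\frac45\sum_{D\le K^{4/3}}\mathcal N_k(D)+O(K^{-1/9}),
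\qquad
\mathcal N_k(D)=\frac6k\sum_{f,g}P(f,g)\frac{S_D(g)}{L(\frac32,f)}.
\end{equation}

Fix a power of two $R$, and consider first the terms $D<R$. We insert \eqref{eq:inverse} and apply Theorem \ref{thm:twist} term by term, which is allowed by dominated convergence since $\sum_{f,g}P(f,g)\ll k$. As $K\to\infty$ we obtain, uniformly for $K\le k\le2K$,
\[
\sum_{D<R}\mathcal N_k(D)\longrightarrow
\zeta(2)\sum_{n<R}\frac1{n^2}\sum_{a\mid n}\sum_{b\ge1}\frac{\mu(a)\mu^2(ab)\sigma(a)}{a^2b^3}.
\]
The $n$-th term is $O(n^{-2+\varepsilon})$. Up to $O(R^{-1/2})$ the limit is therefore the complete sum
\[
\zeta(2)^2\sum_{a,b\ge1}\frac{\mu(a)\mu^2(ab)\sigma(a)}{a^4b^3}
=\zeta(2)^2\prod_p\Big(1+\frac1{p^3}-\frac{p+1}{p^4}\Big)=\frac{\zeta(2)^2}{\zeta(4)}=\frac52.
\]

For the terms $D\ge R$ we use H\"older's inequality, \eqref{eq:bounds} and Theorem \ref{thm:weight}. With $k$ running over the odd integers in $[K,2K]$,
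\[
\sum_k|\mathcal N_k(D)|\ll\frac1K\Big(\sum_{k,g}P(g)^{3/2}\Big)^{2/3}\Big(\sum_{k,g}|S_D(g)|^3\Big)^{1/3}\ll KD^{-1/15}.
\]
Summing over $D$ and returning to \eqref{eq:split}, we find
\[
\limsup_{K\to\infty}\frac1K\sum_k\Big|\frac6k\sum_fN(F_f)-2\Big|\ll R^{-1/15}.
\]
Since $R$ is arbitrary and $|B_{2k}|=k/6+O(1)$, this proves \eqref{eq:main}.\qed

\section{Proof of Theorem \ref{thm:twist}}\label{sec:twist}
We begin with the identity that produces the main term.

\begin{mylemma}\label{lem:translate}
If $\phi$ is invariant under $\mz^2$ and $a$ is squarefree, then
\[
\sum_{M\in\Gamma\backslash\cM_a}\ \sum_{X\in\mz^2/a\mz^2}\phi|[XM]=a^2\sigma(a)\,\phi.
\]
\end{mylemma}

\begin{proof}
If $XM\equiv v\pmod{\mz^2}$, then $\phi|[XM]=e(\det(v,XM))\,\phi|[v]$ by \eqref{eq:law}. The left side is therefore $\sum_vC(v)\,\phi|[v]$, where $v$ runs over representatives of $\mq^2/\mz^2$ and
\[
C(v)=\sum_{M\in\Gamma\backslash\cM_a}\ \sum_{\substack{X\in\mz^2/a\mz^2\\ XM\equiv v\ (\mathrm{mod}\ \mz^2)}}e(\det(v,XM)).
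\]
Each term depends only on $X$ modulo $a$. Indeed, for $X'\in\mz^2$ the vector $aX'M$ is integral, so $\det(v,aX'M)\equiv\det(XM,aX'M)\equiv0\pmod1$. It follows that the choice of the representatives $M$ is also immaterial. For $\gamma\in\Gamma$ and $u\in\mz^2$ we have
\[
C(v\gamma)=C(v),\qquad C(v+u)=e(\det(u,v))\,C(v),
\]
the first by the substitution $M\mapsto M\gamma$, and the second by inspection.

We claim that $C(v)=0$ for $v\notin\mz^2$. By the first relation we may take $v=(0,j/q)$ in lowest terms, with $q>1$. For $\gamma=\left(\begin{smallmatrix}1&0\\ q&1\end{smallmatrix}\right)$ we have $v\gamma=v+(j,0)$. Hence $C(v)=e(j^2/q)C(v)$, which proves the claim.

Finally, $aM$ has elementary divisors $1$ and $a^2$, so exactly $a$ classes $X$ satisfy $XM\in\mz^2$. Thus $C(0)=a\,|\Gamma\backslash\cM_a|=a^2\sigma(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Implied constants may depend on $a$ and $n$. With $\phi_f^\circ=\sum_gc_g\,g$, put $\psi_f=\lambda_f(a)\sum_g\lambda_g(n^2)c_g\,g$. We must evaluate
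\begin{equation}\label{eq:trace}
\frac1k\sum_{f,g}P(f,g)\lambda_f(a)\lambda_g(n^2)
=\int_\cF\frac1k\sum_f\psi_f\,\overline{\phi_f^\circ}\,y^{k+1}d\mu.
\end{equation}
Fix $Y\ge2$. We have $\|\psi_f\|\ll\|\phi_f^\circ\|$, so by Cauchy's inequality and \eqref{eq:bounds} the region $y>Y$ contributes $O(Y^{-1/8})$, uniformly in $k$.

On the remaining compact set $\cF_Y$ we use \eqref{eq:heckef} and \eqref{eq:heckeg} to write
\[
\psi_f=\frac1{na^{5/2}}\sum_{r\mid n}\ \sum_{M'\in\Gamma\backslash\cM_r}\ \sum_{M\in\Gamma\backslash\cM_a}\ \sum_{X\in\mz^2/a\mz^2}\big(\phi_f|M|[X]|M'\big)^\circ.
\]
This is a finite sum, and we fix the representatives independently of $k$. Put $A=MM'$. By \eqref{eq:law},
\[
\phi_f|M|[X]|M'=\phi_f|[XM^{-1}]|A=\phi_f|A|[XM'].
\]

Suppose that $A\notin\Gamma$. We have $(\phi_f|[XM^{-1}])^\circ=\tilde\vartheta^{\,t}h_f$, where the vector $\tilde\vartheta$ has entries $(\theta_j|[XM^{-1}])^\circ$. It is holomorphic and does not depend on $k$. Apart from the factor $n^{-1}a^{-5/2}$, this term contributes to the integrand in \eqref{eq:trace} a function of modulus
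\[
(y\im A\tau)^{1/4}\,\Big|\tilde\vartheta(A\tau)^t\,\frac{\cK_k(A\tau,\tau)}{k}\,\overline{\vartheta(\tau)}\Big|.
\]
No element of $\Gamma A$ equals $\pm1$, so $A\tau\in\Gamma\tau$ for only countably many $\tau$. By Lemma \ref{lem:kernel} the function above is uniformly bounded on $\cF_Y$ and tends to $0$ almost everywhere. Its integral tends to $0$.

Now consider the terms with $A\in\Gamma$. They require $M'\in\cM_a$, and so occur only if $a\mid n$. In that case each representative $M'\in\cM_a$ pairs with exactly one $M$, namely the representative of $\Gamma M'^{-1}$, and the summand is $(\phi_f|[XM'])^\circ$. By Lemma \ref{lem:translate}, these terms contribute $\beta\phi_f^\circ$ to $\psi_f$, where $\beta=\delta_{a\mid n}\,\sigma(a)/(n\sqrt a)$. By Lemma \ref{lem:kernel} again, their contribution to the integral is
\[
\beta\int_{\cF_Y}y^{1/2}\,\vartheta^t\,\frac{\cK_k(\tau,\tau)}{k}\,\bar\vartheta\,d\mu
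\longrightarrow\frac\beta{4\pi}\int_{\cF_Y}\Theta\,d\mu.
\]
Letting $Y\to\infty$ and applying Lemma \ref{lem:theta}, we see that \eqref{eq:trace} tends to $\beta/6$.
\end{proof}

\section{Proof of Theorem \ref{thm:weight}}\label{sec:weight}
Differentiating the series $\sum_{k\ge1}U_{k-1}(u)r^k=r/(1-2ur+r^2)$ gives the Poisson kernel of the $3$-sphere,
\[
\sum_{k\ge1}kr^{k-1}U_{k-1}(u)=\frac{1-r^2}{(1-2ur+r^2)^2}>0\qquad(-1\le u\le1,\ -1<r<1).
\]
Averaging over $\pm r$ shows that the sum over odd $k$ is positive too. Take $r=e^{-1/K}$, multiply \eqref{eq:ES} by $kr^{k-1}$, and sum over all odd $k\ge1$. Both terms on the second line of \eqref{eq:ES} then make a negative contribution. Dropping them gives the one-sided bound
\begin{equation}\label{eq:onesided}
\sum_{k\text{ odd}}kr^{k-1}\sum_{g\in B_{k+1}}\lambda_g(m^2)
\le\frac1{12m}\sum_{k\ge1}k^2r^{k-1}+\frac{\sigma(m^2)}{m}
\le C_\varepsilon\Big(\frac{K^3}{m}+m^{1+\varepsilon}\Big).
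\end{equation}

By the Hecke relations,
\[
S(g)^2=\sum_{D\le n,n'<2D}x_nx_{n'}\sum_{d\mid(n,n')^2}\lambda_g\big((nn'/d)^2\big).
\]
All the coefficients are nonnegative, so we may apply \eqref{eq:onesided} with $m=nn'/d\le4D^2$. Since $\sum_{n,n'<2D}(n,n')^2\le\sum_{j<2D}j^2(2D/j)^2\ll D^3$, we obtain
\begin{equation}\label{eq:square}
\sum_{k\text{ odd}}kr^{k-1}\sum_{g\in B_{k+1}}S(g)^2
\ll D^\varepsilon\Big(\frac{K^3}{D}+D^2\Big)\ll K^3D^{-1/4+\varepsilon},
\end{equation}
where the last step uses $D^{9/4}\le K^3$. Each $S(g)$ is real, so we may restrict the sum to $K\le k\le2K$, where $kr^{k-1}\gg K$. Deligne's bound gives $|S(g)|^3\ll D^\varepsilon S(g)^2$, and the theorem follows.\qed

\section{Proof of Theorem \ref{thm:single}}\label{sec:single}
We quote the following consequence of the zero-density estimate of Lau and Wu \cite{LW}; see \cite[Lemma 6.1]{BKY} or \cite[Lemma 2.1]{AD1}. For any $\delta_1,\delta_2>0$ there is $\delta_3>0$ such that
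\[
L(1,\sym^2g)=\sum_{n\ge1}\frac{\lambda_g(n^2)}{n}V\Big(\frac{n}{k^{\delta_1}}\Big)+O(k^{-\delta_3})
\]
for all but $O(k^{\delta_2})$ forms $g\in B_{k+1}$.

Take $\delta_1=\delta_2=\frac13$. Define $S_D(g)$ as before but with $Q=k^{1/3}$, and put
\[
E(g)=L(1,\sym^2g)-\sum_{D\le k^{4/9}}S_D(g).
\]
For the exceptional forms, \eqref{eq:approx} and Deligne's bound give $E(g)\ll k^\varepsilon$. Hence $\sum_g|E(g)|^3=o(k)$, and so $\sum_gP(g)|E(g)|=o(k)$ by H\"older's inequality and \eqref{eq:bounds}. Thus \eqref{eq:split} holds with the range $D\le k^{4/9}$ and the error $o(1)$.

Next, the bounds $H(n)\ll n^{1/2+\varepsilon}$ and $|U_{k-1}(u)|\le(1-u^2)^{-1/2}$ in \eqref{eq:ES} give $\sum_g\lambda_g(m^2)\ll k/m+m^{1+\varepsilon}$. The computation in \eqref{eq:square}, with $k$ in place of $K^3$, yields $\sum_g|S_D(g)|^3\ll kD^{-1/5}$ for $D\le k^{4/9}$. By H\"older's inequality, $\mathcal N_k(D)\ll D^{-1/15}$. The terms $D<R$ are evaluated exactly as in Section \ref{sec:main}, and letting $R\to\infty$ gives $\frac6k\sum_fN(F_f)\to2$.\qed

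\begin{thebibliography}{PPSS}
\bibitem[AD1]{AD1} P. Anamby and S. Das, \emph{Bounds for the Petersson norms of the pullbacks of Saito-Kurokawa lifts}, arXiv:2001.11776.
\bibitem[AD2]{AD2} P. Anamby and S. Das, \emph{Jacobi forms, Saito-Kurokawa lifts, their pullbacks and sup-norms on average}, arXiv:2206.02192.
\bibitem[BKY]{BKY} V. Blomer, R. Khan and M. Young, \emph{Distribution of mass of holomorphic cusp forms}, Duke Math. J. 162 (2013), 2609--2644.
\bibitem[Br]{Br} J. Brown, \emph{An inner product relation on Saito-Kurokawa lifts}, Ramanujan J. 14 (2007), 89--105.
\bibitem[EZ]{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.
\bibitem[Ic]{Ic} A. Ichino, \emph{Pullbacks of Saito-Kurokawa lifts}, Invent. Math. 162 (2005), 551--647.
\bibitem[Iw]{Iw} H. Iwaniec, \emph{Topics in classical automorphic forms}, Grad. Stud. Math. 17, AMS, 1997.
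\bibitem[IK]{IK} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Colloq. Publ. 53, AMS, 2004.
\bibitem[Ko]{Ko} W. Kohnen, \emph{Modular forms of half-integral weight on $\Gamma_0(4)$}, Math. Ann. 248 (1980), 249--266.
\bibitem[KS]{KS} W. Kohnen and N.-P. Skoruppa, \emph{A certain Dirichlet series attached to Siegel modular forms of degree two}, Invent. Math. 95 (1989), 541--558.
\bibitem[LW]{LW} Y.-K. Lau and J. Wu, \emph{A density theorem on automorphic $L$-functions and some applications}, Trans. Amer. Math. Soc. 358 (2006), 441--472.
\bibitem[LY]{LY} S.-C. Liu and M. P. Young, \emph{Growth and nonvanishing of restricted Siegel modular forms arising as Saito-Kurokawa lifts}, Amer. J. Math. 136 (2014), 165--201; arXiv:1108.0723.
\bibitem[Luo]{Luo} W. Luo, \emph{Equidistribution of Hecke eigenforms on the modular surface}, Proc. Amer. Math. Soc. 131 (2003), 21--27.
\bibitem[N1]{N1} P. D. Nelson, \emph{Subconvex equidistribution of cusp forms: reduction to Eisenstein observables}, arXiv:1702.02908.
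\bibitem[N2]{N2} P. D. Nelson, \emph{The spectral decomposition of $|\theta|^2$}, arXiv:1601.02529.
\bibitem[PPSS]{PPSS} B. Paul, A. Pitale, A. Saha and R. Schmidt, \emph{An explicit refined Gan-Gross-Prasad identity for Fourier-Jacobi periods of degree 2 Siegel cusp forms}, arXiv:2608.26007.
\bibitem[SV]{SV} R. Schoof and M. van der Vlugt, \emph{Hecke operators and the weight distributions of certain codes}, J. Combin. Theory Ser. A 57 (1991), 163--186.
\bibitem[Sh]{Sh} G. Shimura, \emph{On the holomorphy of certain Dirichlet series}, Proc. London Math. Soc. (3) 31 (1975), 79--98.
\bibitem[SZ]{SZ} N.-P. Skoruppa and D. Zagier, \emph{A trace formula for Jacobi forms}, J. Reine Angew. Math. 393 (1989), 168--198.
\end{thebibliography}

\end{document}
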